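\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\def\le{\leqslant}
\def\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Power sums of Hecke eigenvalues]
{Power sums of Hecke eigenvalues: a real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's lower and upper bounds for the power sums of
Hecke eigenvalues, for every real exponent $r\ge 0$. The bounds come from two
three-point quadrature formulas and Rolle's theorem. No auxiliary polynomial
has to be computed, no Tauberian theorem is used, and the symmetric power
$L$-functions are needed only for real $s\to 1+$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an even weight $k\ge 2$ and a squarefree level $N\ge 1$, and let
${\rm H}_k^*(N)$ be the set of normalized newforms of weight $k$ on
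$\Gamma_0(N)$. We expand $f\in {\rm H}_k^*(N)$ as
$$
f(z)=\sum_{n\ge 1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz},
\qquad \lambda_f(1)=1.
$$
The function $\lambda_f$ is real and multiplicative, and
\begin{equation}\label{Hecke}
\lambda_f(p)\lambda_f(p^\nu)=\lambda_f(p^{\nu+1})+\lambda_f(p^{\nu-1})
\qquad(p\nmid N,\ \nu\ge 1).
\end{equation}
By Deligne's theorem \cite{De74}, to each $p\nmid N$ corresponds a complex
number $\alpha_p$ of modulus $1$ with
$\lambda_f(p^\nu)=\sum_{0\le j\le \nu}\alpha_p^{\nu-2j}$. For $p\mid N$ one has
$|\lambda_f(p^\nu)|=p^{-\nu/2}$. Thus, for every prime $p$,
\begin{equation}\label{Deligne}
|\lambda_f(p^\nu)|\le \nu+1,
\qquad
t_p:=\lambda_f(p)^2\in[0,4].
\end{equation}

This note concerns the power sums and their Dirichlet series
$$
S_f^*(x;r):=\sum_{n\le x}|\lambda_f(n)|^{2r},
\qquad
F_r(s):=\sum_{n\ge 1}|\lambda_f(n)|^{2r}n^{-s}\quad(s>1).
$$
Rankin \cite{Ran85} bounded $S_f^*(x;r)/x$ on both sides by powers of $\log x$,
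comparing $t_p^r$ with quadratic polynomials in $t_p$. After the work of Kim \&
Shahidi \cite{KS02b}, polynomials of degree four became available. Tenenbaum
\cite{T07} used that work to improve the upper bound for Ramanujan's function at
$r=\frac12$, and Wu (\cite{Wu09}, Theorem 1) obtained the following two-sided
estimate. Put
$$
{\mathscr R}^{-}:=[0,1]\cup[2,3]\cup[4,\infty),
\qquad
{\mathscr R}^{+}:=[1,2]\cup[3,4],
$$
and
\begin{align*}
\rho_r^{-}&:=\frac{3^{r-1}-1}{2},\\
\rho_r^{+}&:=\frac{102+7\sqrt{21}}{210}\bigg(\frac{6-\sqrt{21}}{5}\bigg)^r
+\frac{102-7\sqrt{21}}{210}\bigg(\frac{6+\sqrt{21}}{5}\bigg)^r
+\frac{4^r}{35}-1.
\end{align*}

\begin{theorem}[Wu]\label{main}
Let $f\in{\rm H}_k^*(N)$. Then
$$
x(\log x)^{\rho_r^{\mp}}\ll_{f,r} S_f^*(x;r)\ll_{f,r} x(\log x)^{\rho_r^{\pm}}
\qquad(r\in{\mathscr R}^{\mp},\ x\ge x_0(f,r)).
$$
\end{theorem}

Our purpose is to simplify the proof of this theorem. Besides \eqref{Hecke},
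\eqref{Deligne} and the elementary prime number estimates of Chebyshev and
Mertens, we quote two facts.

\smallskip
\noindent{\bf (A)} (Gelbart \& Jacquet \cite{GJ78}; Kim \& Shahidi
\cite{KS02a}, \cite{KS02b}; Kim \cite{Ki03}.)
{\it For $m=2,4,6,8$, the Euler product
$$
L^{(N)}(s,{\rm sym}^mf):=\prod_{p\nmid N}\prod_{0\le j\le m}
\big(1-\alpha_p^{m-2j}p^{-s}\big)^{-1}
$$
has a finite nonzero limit as $s\to1+$.} These results apply because $k\ge 2$
and $f$, having squarefree level and trivial character, has no complex
multiplication.

\smallskip
\noindent{\bf (B)} (Rankin \cite{Ran39}; Selberg \cite{Se40}.)
{\it There is $c_f>0$ such that $S_f^*(x;1)=c_fx+O_f(x^{3/5})$ for $x\ge1$.}
\smallskip

The proof in \cite{Wu09} finds interpolation points by computer algebra, solves
for the coefficients of two quartic polynomials, and checks the signs of second
derivatives as functions of $r$. It then builds two auxiliary multiplicative
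functions, factors their Dirichlet series into real powers of $L$-functions,
and applies Delange's Tauberian theorem. This uses the holomorphy and
non-vanishing of the functions in (A) on the whole line $\Re e\,s=1$.

Here these steps are replaced by two observations. First, $\rho_r^{\pm}+1$ is
the value at $t^r$ of a quadrature formula that is exact in degree four. So the
coefficients of the polynomials are irrelevant, and the required inequalities
depend only on the sign of the fifth derivative of $t^r$. This bounds $F_r(s)$
for real $s$ (Section 2). Second, an elementary argument gives
$$
S_f^*(x;r)\asymp\frac{x}{\log x}\,F_r\Big(1+\frac1{\log x}\Big)
$$
(Section 3). The classical formula (B), which \cite{Wu09} does not need, is
used only in this second step.

The tools themselves are not new. The comparison with polynomials is Rankin's
idea, and our polynomials are those of Wu up to a change of scale. Combining a
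polynomial inequality with information at $s=1$ alone goes back to Elliott,
Moreno \& Shahidi \cite{EMS84}. Pairing Hermite interpolation with quadrature
is Markov's method in the moment problem; see \cite{KN77}. In Section 3, the
upper bound is the standard argument of Hall \& Tenenbaum (\cite{HT88},
Chapter 0). The lower bound begins as in Elliott \& Kish (\cite{EK16},
Section 2), who prove a two-sided estimate of this kind for general
multiplicative functions. We use Mertens' argument where they use the
Wiener--Ikehara theorem, and Rankin's trick where they use a convolution
argument in two passes.

The Sato--Tate conjecture is now a theorem \cite{BGHT11}. Its effective form,
which Thorner \cite{Th21} deduced from the work of Newton \& Thorne
\cite{NT21}, leads to the true order $x(\log x)^{\theta_r}$ of $S_f^*(x;r)$,
where
$$
\theta_r:=\frac{4^r\Gamma(r+\frac12)}{\sqrt{\pi}\,\Gamma(r+2)}-1;
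$$
compare Mangerel (\cite{Ma23}, Section 1.3). That conclusion is sharper, but it
rests on much deeper results, and to recover Theorem \ref{main} from it one
must still show that $\theta_r$ lies between $\rho_r^-$ and $\rho_r^+$. We make
no use of it.

Implied constants may depend on $f$ and $r$. We assume $r>0$ until the end of
Section 3.

\section{Method of Rankin and Markov}

\subsection{Construction of the polynomials $P_r^{\pm}$}

Let $\kappa:=(6-\sqrt{21})/5$ and $\eta:=(6+\sqrt{21})/5$ be the roots of
$5t^2-12t+3$; both lie in $(0,4)$. For a function $\varphi$ on $[0,4]$, set
\begin{align*}
Q^-(\varphi)&:=\tfrac13\varphi(0)+\tfrac12\varphi(1)+\tfrac16\varphi(3),\\
Q^+(\varphi)&:=\tfrac{102+7\sqrt{21}}{210}\varphi(\kappa)
+\tfrac{102-7\sqrt{21}}{210}\varphi(\eta)+\tfrac1{35}\varphi(4).
\end{align*}
The definition of $\rho_r^\pm$ says precisely that $Q^\pm(t^r)=\rho_r^\pm+1$.

\begin{lemma}\label{poly}
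There are real polynomials $P_r^\pm$ of degree at most $4$ such that
$Q^\pm(P_r^\pm)=\rho_r^\pm+1$ and
\begin{equation}\label{sandwich}
P_r^{\mp}(t)\le t^r\le P_r^{\pm}(t)
\qquad(0\le t\le 4,\ r\in{\mathscr R}^{\mp}).
\end{equation}
\end{lemma}

\begin{proof}
On $[0,4]$ we have
$$
\omega^-(t):=t(t-1)^2(t-3)^2\ge0,
\qquad
\omega^+(t):=(t-4)(t-\kappa)^2(t-\eta)^2\le0.
$$
Let $P_r^\pm$ be the polynomial of degree at most $4$ that has the same value
as $t^r$ at the three roots of $\omega^\pm$, and the same derivative at the two
double roots. Since $Q^\pm$ involves only the values at these roots,
$Q^\pm(P_r^\pm)=Q^\pm(t^r)=\rho_r^\pm+1$.

Let $t\in[0,4]$ with $\omega^\pm(t)\ne0$, and define $c$ by
$t^r-P_r^\pm(t)=c\,\omega^\pm(t)$. The function
$$
h(u):=u^r-P_r^\pm(u)-c\,\omega^\pm(u)
$$
is continuous on $[0,4]$ and smooth on $(0,4)$. It vanishes at $t$ and at the
three roots of $\omega^\pm$. By Rolle's theorem, $h'$ vanishes in each of the
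three open intervals between these points. It also vanishes at the two double
roots, so it has five distinct zeros in $(0,4)$. Hence $h^{(5)}(\xi)=0$ for
some $\xi\in(0,4)$, that is,
$$
120\,c=r(r-1)(r-2)(r-3)(r-4)\,\xi^{r-5}.
$$
Thus $c\ge0$ for $r\in{\mathscr R}^-$ and $c\le0$ for $r\in{\mathscr R}^+$.
With the signs of $\omega^\pm$, this gives \eqref{sandwich}.
\end{proof}

\subsection{The Dirichlet series $F_r(s)$ on the real axis}

The two formulas $Q^\pm$ agree in degree at most four:
\begin{equation}\label{moments}
Q^-(t^j)=Q^+(t^j)=m_j,
\qquad
(m_0,\dots,m_4):=(1,1,2,5,14).
\end{equation}
For $Q^-$ this is immediate. For $Q^+$, the numbers $u_j:=35\,Q^+(t^j)-4^j$
satisfy $u_0=34$, $u_1=31$ and $5u_{j+2}=12u_{j+1}-3u_j$. So $u_2,u_3,u_4$ are
$54,111,234$, and $u_j+4^j$ takes the values $35,35,70,175,490$, as required.

Taking logarithms in the Euler products of $\zeta(s)$ and $F_r(s)$, and using
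\eqref{Deligne} for the higher prime powers, we have, uniformly for $1<s\le2$,
\begin{equation}\label{Euler}
\sum_p\frac1{p^s}=\log\frac1{s-1}+O(1),
\qquad
\log F_r(s)=\sum_p\frac{t_p^r}{p^s}+O(1).
\end{equation}

\begin{lemma}\label{series}
For $r\in{\mathscr R}^\mp$ and $1<s\le2$, we have
$$
(s-1)^{-\rho_r^\mp-1}\ll F_r(s)\ll(s-1)^{-\rho_r^\pm-1}.
$$
\end{lemma}

\begin{proof}
Taking logarithms in (A) shows that $\sum_p\lambda_f(p^m)p^{-s}=O(1)$ for
$m=2,4,6,8$ and $1<s\le2$. For $p\nmid N$, the relation \eqref{Hecke} gives
\begin{align*}
t_p&=1+\lambda_f(p^2),\\
t_p^2&=2+3\lambda_f(p^2)+\lambda_f(p^4),\\
t_p^3&=5+9\lambda_f(p^2)+5\lambda_f(p^4)+\lambda_f(p^6),\\
t_p^4&=14+28\lambda_f(p^2)+20\lambda_f(p^4)+7\lambda_f(p^6)+\lambda_f(p^8).
\end{align*}
The constant terms are the $m_j$. By \eqref{moments}, \eqref{Euler} and
linearity, every fixed polynomial $P$ of degree at most $4$ therefore satisfies
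$$
\sum_p\frac{P(t_p)}{p^s}=Q^\pm(P)\log\frac1{s-1}+O(1).
$$
Apply this to $P_r^-$ and $P_r^+$. Lemma \ref{poly} yields
$$
(\rho_r^\mp+1)\log\frac1{s-1}-O(1)\le\sum_p\frac{t_p^r}{p^s}
\le(\rho_r^\pm+1)\log\frac1{s-1}+O(1),
$$
and the result follows from \eqref{Euler}.
\end{proof}

\subsection{Choice of the nodes}

The remarks in this subsection are not needed for the proof. The $m_j$ are the
first moments of the Sato--Tate measure $(2\pi)^{-1}\sqrt{(4-t)/t}\,dt$ on
$[0,4]$, and $Q^-$, $Q^+$ are its three-point Gauss--Radau formulas with a node
at $0$ and at $4$ respectively. Their weights are positive. So if $\deg P\le4$
and $P(t)\le t^r$ on $[0,4]$, then
$Q^-(P)=Q^+(P)\le\min(\rho_r^-,\rho_r^+)+1$, and similarly for majorants.
No other quartic polynomials can give better exponents.

A minorant may take negative values: for instance,
$P_5^-(t)=t^5-\omega^-(t)$ is negative for small $t>0$. This would need
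attention if \eqref{sandwich} were extended multiplicatively to all integers.
It is harmless here, since we only sum \eqref{sandwich} over primes.

\section{Proof of Theorem \ref{main}}

Write $g(n):=|\lambda_f(n)|^{2r}$. Since
$\log n=\sum_{p^\nu\|n}\log p^\nu$, we have
\begin{equation}\label{identity}
\sum_{n\le x}g(n)\log n
=\sum_{\substack{mp^\nu\le x\\ \nu\ge1,\ p\nmid m}}g(m)\,g(p^\nu)\log p^\nu.
\end{equation}
Both of the next lemmas come from this identity.

\begin{lemma}\label{Chebyshev}
We have $\sum_{p\le x}t_p^r\log p\gg x$ for all sufficiently large $x$.
\end{lemma}

\begin{proof}
Put $A(x):=S_f^*(x;1)$, so that $A(x)\ll x$ for all $x>0$ by (B). Consider
\eqref{identity} for $g=\lambda_f^2$. By partial summation, its left side is
$c_fx\log x+O(x)$. On the right side, discard the terms with $\nu\ge2$ and then
drop the condition $p\nmid m$. By \eqref{Deligne}, each of these changes is
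$$
\ll\sum_p\sum_{\nu\ge2}\nu^3(\log p)\,A(x/p^\nu)\ll x.
$$
Chebyshev's bound gives $\sum_{p\le x}(x/p)^{3/5}\log p\ll x$, so (B) yields
$$
c_fx\log x+O(x)=\sum_{p\le x}t_p(\log p)A(x/p)
=c_fx\sum_{p\le x}\frac{t_p\log p}{p}+O(x).
$$
Thus $\sum_{p\le x}t_p(\log p)/p=\log x+O(1)$ for $x\ge1$. By Mertens' theorem
the same holds with $1$ in place of $t_p$. Since $2^{r+2}t^r\ge t-\frac12$ on
$[0,4]$, we get, uniformly for $1\le B\le x$,
$$
2^{r+2}\,\frac Bx\sum_{p\le x}t_p^r\log p
\ge\sum_{x/B<p\le x}\Big(t_p-\frac12\Big)\frac{\log p}{p}
=\frac12\log B+O(1).
$$
It suffices to take for $B$ a large constant.
\end{proof}

\begin{lemma}\label{transfer}
Let $\delta:=1/\log x$. For all sufficiently large $x$, we have
$$
S_f^*(x;r)\log x\asymp xF_r(1+\delta).
$$
\end{lemma}

\begin{proof}
By \eqref{Deligne} and Chebyshev's bound,
$\sum_{p^\nu\le y}g(p^\nu)\log p^\nu\ll y$ for $y\ge1$. As
$\log x\le\log n+x/n$, the identity \eqref{identity} gives the upper bound:
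$$
S_f^*(x;r)\log x\ll x\sum_{m\le x}\frac{g(m)}m\le e\,xF_r(1+\delta).
$$

For the lower bound, keep in \eqref{identity} only the terms with $\nu=1$ and
$m\le\sqrt x$. Since $\sum_{p\mid m}t_p^r\log p\le4^r\log m$ and
$x/m\ge\sqrt x$, Lemma \ref{Chebyshev} gives
$$
S_f^*(x;r)\log x
\ge\sum_{m\le\sqrt x}g(m)\bigg(\sum_{p\le x/m}t_p^r\log p-4^r\log m\bigg)
\gg x\sum_{m\le\sqrt x}\frac{g(m)}m.
$$
To estimate the last sum, let $1\le K\le\log x$. By \eqref{Euler} and
$t_p^r\le4^r$,
$$
\log\frac{F_r(1+\delta)}{F_r(1+K\delta)}
\le4^r\sum_p\Big(\frac1{p^{1+\delta}}-\frac1{p^{1+K\delta}}\Big)+O(1)
=4^r\log K+O(1).
$$
So $F_r(1+K\delta)\ge c_0K^{-4^r}F_r(1+\delta)$, with $c_0>0$ independent of
$K$ and $x$. For $m>\sqrt x$ we have
$m^{-K\delta}\le e^{-(K-1)/2}m^{-\delta}$. Hence
\begin{align*}
\sum_{m\le\sqrt x}\frac{g(m)}m
&\ge F_r(1+K\delta)-e^{-(K-1)/2}F_r(1+\delta)\\
&\ge\big(c_0K^{-4^r}-e^{-(K-1)/2}\big)F_r(1+\delta).
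\end{align*}
The factor in parentheses is positive when $K$ is a large enough constant.
\end{proof}

For $r>0$, Theorem \ref{main} follows from Lemma \ref{transfer} and from
Lemma \ref{series} with $s=1+1/\log x$.

For $r=0$ we have $\rho_0^-=-\frac13$ and $\rho_0^+=0$, so the theorem is
trivial with the convention $0^0=1$. With the convention $0^0=0$, the sum
$S_f^*(x;0)$ counts the nonzero eigenvalues. In that case Lemma \ref{poly}
holds with $P_0^+:=1$ and $P_0^-:=1-\frac19(t-1)^2(t-3)^2$, and the rest of the
proof is unchanged.
\hfill$\square$

\end{document}
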